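# Breakdown of the Integer Collective Spectrum in the Local-Density Theory of a Harmonically Confined Fermi Gas in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the collective frequencies $\omega_k$ of the harmonically confined fifth-order non-linear Schrödinger equation lie from integer multiples of the trap frequency. This equation is the local-density theory of the one-dimensional spin-polarized Fermi gas and of the hard-core Bose gas. We prove that $\omega_3<3$, in trap units, at every particle number $N$. For large $N$ every mode with $k\ge3$ lies below its integer, by an amount of order $\min(k^5N^{-5/3},\,k^{3/2}N^{-1/2},\,N)$. We evaluate the two leading terms of the shift for the low-lying modes and obtain its scaling function at $k\sim N^{1/3}$. The theory therefore reproduces the exact spectrum asymptotically if and only if $k=o(N^{1/3})$.

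## I. Introduction

Collective frequencies are a sensitive test of any approximate theory of a trapped quantum gas. The test is especially sharp for impenetrable bosons in one dimension, which share their density excitations with ideal spinless fermions [1]. In a harmonic trap the exact frequencies are integer multiples of the trap frequency.

Kolomeisky *et al.* [2] described this gas by a non-linear Schrödinger equation with a fifth-order term. Minguzzi, Vignolo, Chiofalo and Tosi [3] found the integer spectrum for that equation, by a matching argument in the Thomas-Fermi approximation (TFA) and by simulation of the lowest modes. They concluded that the local-density theory reproduces the exact spectrum, and Ref. [4] states this for any interaction strength. The TFA result was extended to polytropic gases in Ref. [5]. With the gradient term retained, the Lieb-Liniger version of the equation has been solved numerically [6,7], and Chen, Li and Hu [7] noticed a dependence of the higher modes on $N$. We know of no analytic evaluation of that dependence.

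More is known for the cubic Gross-Pitaevskii equation. Corrections to the TFA have been derived from the boundary layer at the cloud's edge [8,9] and related to the kinetic energy by sum rules [10]. Gallo and Pelinovsky [11] proved convergence of each fixed eigenvalue in a model where the ground state is replaced by its TFA profile. Henkel [12] found numerically that the phase shift for reflection from a linear edge vanishes. Fractional powers of $N$ due to the edge also appear in effective field theory [13].

In the present work we treat the full linearized fifth-order equation and control the error of the integer spectrum for all modes. Section II presents the model, states the results and proves those valid at every $N$. Section III treats the low-lying modes and Section IV the rest of the spectrum. Section V gives a summary.

## II. The model

In units $\hbar=m=\omega_{ho}=1$ the equation of Ref. [2] is
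$$i\partial_t\Phi=\tfrac12\left[-\partial_x^2+x^2+\pi^2|\Phi|^4\right]\Phi. \tag{1}$$
For each chemical potential $R^2/2>1/2$ it has a unique positive ground state $\varphi$. This is even and depends smoothly on $R$, and $N=\int\varphi^2$ increases with $R$. We define
$$n=\varphi^2,\quad c=\pi n,\quad d=R^2-x^2,\quad w=-\frac{n'}{n},\quad P=\int_x^\infty x'n(x')\,dx',\quad \tau=\frac Pn .$$
The kinetic energy is $E=\frac12\int\varphi'^2=\frac18\int nw^2$.

Small oscillations obey
$$L_+u=\omega v,\quad L_-v=\omega u,\qquad L_-=\tfrac12(-\partial_x^2+c^2-d),\quad L_+=L_-+2c^2. \tag{2}$$
The squares of the frequencies $0=\omega_0<\omega_1\le\omega_2\le\dots$ are the eigenvalues of $L_+^{1/2}L_-L_+^{1/2}$. They are continuous in $R$ by the min-max principle.

We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of $N$, $k$ and $x$, and $f\asymp g$ for a two-sided bound. We shall prove the following results.

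**(i)** For every $N>0$, $\omega_1=1$, $\omega_2=2$ and $\omega_3<3$.

**(ii)** There are constants $\epsilon,N_0>0$ such that, for $N\ge N_0$ and $1\le k\le\epsilon N^{1/3}$,
$$k-\omega_k=k(k^2-1)(k^2-4)\,\frac{8E+1-k}{120N^2}+O(k^7N^{-7/3}). \tag{3}$$
Moreover $E/N^{1/3}\to2J/\pi$, where $J=\int\psi'^2ds$ and $\psi$ is the positive solution of
$$\psi''=s\psi+\psi^5 \tag{4}$$
with $\psi(+\infty)=0$, and with $\psi\sim|s|^{1/4}$, $\psi'/\psi=O(1/|s|)$ as $s\to-\infty$.

**(iii)** If $N\to\infty$ and $k/N^{1/3}\to\kappa\in(0,\infty)$, then $k-\omega_k\to F(\kappa)$. The function $F$ is continuous and strictly increasing, with $F(0^+)=0$.

**(iv)** For $N\ge N_0$ and all $k\ge3$,
$$k-\omega_k\asymp\min\left(k^5N^{-5/3},\;k^{3/2}N^{-1/2},\;N\right). \tag{5}$$

The values of $\omega_1$ and $\omega_2$ are the known consequences of Kohn's theorem and of scale invariance [4,14].

**Equation for the displacement.** The stationary equation and its derivative, with $(c^2)'=-2wc^2$, read
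$$c^2=d+\tfrac14w^2-\tfrac12w', \tag{6}$$
$$-w''+ww'+4c^2w=4x. \tag{7}$$
Equation (7) says that $[n(c^2/3+w'/4)]'=-xn$. Hence
$$3\tau=c^2+\tfrac34w'=d+\tfrac14(w^2+w'),\qquad \tau'=w\tau-x=\tfrac14w''-\tfrac23c^2w. \tag{8}$$

Put $v=\varphi S$ and $\mathcal D=\partial_x^2-w\partial_x$. Equation (2) becomes $\omega^2S=\frac14\mathcal D^2S-c^2\mathcal DS$. By Eqs. (6) and (7) the right side equals $\frac14S''''-\frac12wS'''-dS''+xS'$. The displacement $\xi=S'$ therefore satisfies $H\xi=(\omega^2-1)\xi$, where
$$H\xi=-d\,\xi''+3x\xi'+\tfrac14\xi''''-\tfrac12(w\xi'')'=\frac1n\left[\tfrac14(n\xi'')''-3(P\xi')'\right]. \tag{9}$$
The second form has the structure familiar from quantum continuum mechanics [15]. It shows that $H$ is self-adjoint for $\langle f,g\rangle=\int nfg$. The first form exhibits the Chebyshev operator of the TFA and the exact correction to it.

At large $|x|$, Eq. (2) reduces to oscillator equations with a Gaussian-small coupling. Standard asymptotics then show that $\xi$ and its derivatives grow at most as powers. They also give $w=2x-(R^2-1)/x+O(x^{-3})$, which may be differentiated.

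**Monotonicity of the profile.** Let $\mathcal N=-\mathcal D+12\tau$, $f=xw'-w$ and $Z=\frac{12}5c^2w-w''$. Differentiation of Eq. (7) and of $c^2w$ gives
$$\begin{aligned}
(-\mathcal D+4c^2+w')\,w'&=4+8c^2w^2,\\
\mathcal Nw''&=24c^2ww'-16c^2w^3,\\
\mathcal N(c^2w)&=c^2(10ww'-w''-6w^3+4c^2w).
\end{aligned} \tag{10}$$
Combining these with Eqs. (7) and (8), we find $\mathcal N\tau'=-\frac83xc^2$ and
$$\left(-\mathcal D+\tfrac2x\partial_x+4c^2+w'\right)f=8xc^2w^2,\qquad \left(\mathcal N-\tfrac{12}5c^2\right)Z=c^2\left(\tfrac85w^3+\tfrac{96}{25}c^2w\right).$$
Since $4c^2+w'=4\tau+\frac83c^2>0$ and $w'\to2$ at infinity, the maximum principle gives $w'>0$. It then applies on $x>0$ to $f$ and $Z$, which vanish at both ends. Thus, for $x>0$,
$$w'>0,\qquad (w/x)'>0,\qquad -\tau'\ge c^2w/15>0. \tag{11}$$

**Proof of (i).** We have $H1=0$ and $Hx=3x$. If $\langle1,\xi\rangle=0$, the Cauchy-Schwarz inequality gives a Chernoff-type bound [16],
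$$\langle\xi,\xi\rangle=\frac1{2N}\iint n(x)n(x')[\xi(x)-\xi(x')]^2\le\int P\xi'^2\le\tfrac13\langle\xi,H\xi\rangle .$$
Hence $\omega_1=1$ and $\omega_2=2$.

Let $\zeta=x^2-\mathrm{const}$ be orthogonal to $1$. Since $Hx^2=8x^2-2R^2-w'$,
$$\langle\zeta,(H-8)\zeta\rangle=-\int wg,\qquad g=-(n\zeta)'=nx\,(\zeta w/x-2).$$
By Eq. (11), $g$ changes sign once on $x>0$, from negative to positive, at some point $x_0$. Also $\int xg=\int n\zeta=0$. Therefore
$$\int wg=\int\left[\frac{w}{x}-\frac{w(x_0)}{x_0}\right]xg>0 .$$
As $\zeta$ is orthogonal to the first two modes, $\omega_3^2-1<8$. This proves (i).

A change in the positive coefficient of the interaction, or of the quantum pressure, only rescales $N$. No such adjustment can restore $\omega_3=3$.

## III. Collective modes in the Thomas-Fermi limit

From now on $R$ is large. We introduce the edge scales
$$b=(2R)^{2/3},\qquad y=-d/b,\qquad D=b(1+|y|),$$
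and denote by $L$ a sufficiently large fixed constant.

**The equilibrium profile.** We first show that
$$c^2\asymp D,\qquad |w^{(j)}|\lesssim(R/D)^{j+1}\ \ (j=0,1,2)\qquad\text{for }y\le0, \tag{12}$$
$$4by\le w^2\lesssim D,\qquad w'\lesssim b,\qquad n\lesssim\sqrt b\,e^{-4y}\qquad\text{for }y\ge0. \tag{13}$$

Take $x>0$. Since $w\tau<x$, Eq. (8) gives $w<3x/d$ where $d>0$, and $ww'<4x$ everywhere. Integrating the latter from $y=-1$ gives $w^2\lesssim D$ for $y\ge-1$. Equation (6) then gives $c^2\lesssim D$ inside the cloud and $w^2\ge4by$ outside. In particular $\partial_y\ln n\le-4$ for $y\ge8$.

It follows that $c^2w^2\lesssim b^2$ everywhere. The first of Eqs. (10), taken at a maximum of $w'$, gives $w'\lesssim b$. Equation (7) then bounds $w''$ for bounded $y$.

For $d\ge Lb$, the zeroth-order coefficients in the first two of Eqs. (10) exceed $d$, while $\mathcal D$ multiplies $d^{-j}$ by $O(d/L^3)$. Multiples of $R^2/d^2$ and $R^3/d^3$ are therefore barriers for $w'$ and $\pm w''$. Finally, Eq. (6) gives $c^2\gtrsim D$ for $d\ge Lb$, and $w\lesssim\sqrt b$ extends this to bounded $y$.

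With $n_0=\sqrt d/\pi$ and $p_0=dn_0$, Eqs. (6)-(8) now yield, for $y\le-1$,
$$\frac n{n_0}-1,\ \ \frac{3P}{p_0}-1=O(b^3/D^3),\qquad w-\frac xd=O(R^3/D^4). \tag{14}$$
Hence $N=R^2/2+O(1)$ and $b\sim2N^{1/3}$.

In the variable $s=\sqrt b\,(x-R)$, the function $(c/\sqrt b)^{1/2}$ converges along subsequences to a solution of Eq. (4) with the stated behavior. This solution is unique. For two such solutions, $\psi_1'\psi_2-\psi_1\psi_2'$ would increase strictly on a maximal interval where $\psi_1>\psi_2$. However, it is non-negative at the left end of that interval and non-positive at the right end. Dominated convergence now gives $E\sim bJ/\pi$, as claimed in (ii).

**The envelope of a mode.** Consider a mode of definite parity with $\lambda=\omega/b\le K$. Constants may depend on $K$, and we work on $x\ge0$. Put
$$\eta=\xi',\qquad \Pi=3P\eta-\tfrac14(n\eta')'=(\omega^2-1)\int_x^\infty n\xi,\qquad h=\frac{\Pi}{3P},$$
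so that $\mathcal N\eta=12\tau h$. Define an envelope $\sigma$ and a local wave number $q$ by
$$\sigma=\min\left(1,\frac{R}{\omega\sqrt D}\right),\ \ q=\frac{\omega^2\sigma}R\quad(y\le0);\qquad \sigma=e^{y/L},\ \ q=\frac{\omega^2}R\quad(y>0).$$
The quantity $M=\sup\left[\,|\xi|/\sigma+|h|/(q\sigma)\right]$ is finite. The integral form of $\Pi$ and the decay of $n$ give
$$|h|\lesssim(\omega^2/R)\max(1,\sigma)\,\sup(|\xi|/\sigma). \tag{15}$$

To bound $\eta$, set $L'=L+\lambda^{-2}$. Let $B$ be the sum of $e^{y/L}$ and of the $C^1$ function equal to $(1-y/L')^{-1}$ for $y\le0$ and to $e^{y/L'}$ for $y\ge0$. Then $B\asymp Rq\sigma/\omega^2$. For $y\le1$ we have $|\mathcal DB|\lesssim bB/L$ and $\tau\gtrsim b$. For $y\ge1$ the term $wB'$ dominates $B''$, since $w\gtrsim x/b$. Thus $\mathcal NB\ge\tau B$, and the maximum principle gives
$$|\eta|\lesssim q\sigma M. \tag{16}$$

For $y\le-1$ we have $h'=[xh-(\omega^2-1)\xi/3]/\tau=O(\omega^2\sigma M/D)$. Fix $x$ and apply the maximum principle to $\eta(x')-h(x)$ on $|x'-x|\le d/(4R)$. The barrier is a multiple of $\cosh[a\sqrt D(x'-x)]$ with $a$ small, and Eq. (16) controls the end values. This gives the first of the bounds
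$$|\eta-h|\lesssim\omega^2\sigma D^{-3/2}M,\qquad |\eta'|\lesssim\omega^2\sigma D^{-1}M. \tag{17}$$
The second follows from the differential equation on an interval of length $\asymp D^{-1/2}$.

Now write $x=R\cos\vartheta$. The TFA equation $-(p_0Y')'=(\omega^2-1)n_0Y$ has the solutions
$$Y_1=\frac{\sin\omega\vartheta}{\omega\sin\vartheta},\qquad Y_2=\frac{\cos\omega\vartheta}{\omega\sin\vartheta},\qquad p_0(Y_1'Y_2-Y_1Y_2')=-\frac{R^2}{\pi\omega}.$$
For $y\le-1$ they satisfy $|Y_1|\lesssim\sigma$, $|Y_1'|\lesssim q\sigma$, $|Y_2|\lesssim R/(\omega\sqrt D)$ and $|Y_2'|\lesssim R^2/(\omega\sigma D^{3/2})$. Define $\alpha(x)$ and $\beta(x)$ by
$$\xi=\alpha Y_1+\beta Y_2,\qquad \Pi=p_0(\alpha Y_1'+\beta Y_2'). \tag{18}$$
Equations (14) and (17) give
$$\xi'-\Pi/p_0=O(\omega^2\sigma D^{-3/2}M),\qquad \Pi'+(\omega^2-1)n_0\xi=O(\omega^2\sigma R^2D^{-5/2}M).$$
Variation of constants then yields
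$$|\alpha'|\lesssim\omega^2D^{-3/2}M,\qquad |\beta'|\lesssim\min(1,\omega\vartheta)\,\omega^2D^{-3/2}M. \tag{19}$$
In particular, $(\alpha,\beta)$ varies by $O(\lambda^2A^{-1/2}M)$ over the region $y\le-A$, for any $A\ge1$.

At $x=0$ we have $\Pi=0$ for even modes and $\xi=0$ for odd modes. If $(\alpha,\beta)\propto(\cos\delta,\sin\delta)$ at that point, then
$$\omega+2\delta/\pi=j, \tag{20}$$
where the integer $j$ is odd for even $\xi$ and even for odd $\xi$.

**Identification of the low-lying modes.** Let $\lambda$ be below a small constant. Equation (16) gives $\xi=\xi(R)+O(\lambda^2\sigma M)$ for $y\ge-1$. At $y=-1$ we also have $\Pi=O(\omega^2M)$, so that $\alpha=\xi(R)+O(\lambda^2M)$ and $\beta=O(\lambda^3M)$ there. By Eq. (19), throughout $y\le-1$,
$$\alpha=\xi(R)+O(\lambda^2M),\qquad |\beta|\lesssim\lambda^2\min(1,\omega\vartheta)M .$$
We bound $h$ by Eq. (18) where $\omega\vartheta\ge1$, and by Eq. (15) elsewhere. The result is $M\lesssim|\xi(R)|+\lambda^2M$, and the last term can be absorbed.

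We may thus normalize $\xi(R)=1$, with $M\lesssim1$. Then $\delta=O(\lambda^2)$ and $\omega=j+O(\lambda^2)$. In terms of the Chebyshev polynomial $U=U_{j-1}(x/R)$,
$$j\xi=U+O(\lambda^2j\sigma). \tag{21}$$
Here and below we use the standard bounds [17]
$$|U^{(i)}|\lesssim j\sigma q^i\quad(y\le0),\qquad |U^{(i)}|\le j(j^2/R)^i\cosh(2j\sqrt y/b)\quad(y\ge0).$$

Since $\langle U,U\rangle=N+O(j^2)$ and $\int n\sigma^2\lesssim N/j^2$, two orthogonal modes cannot share the same $j$. Hence $\omega_k\ge k-O(\lambda^2)$. By Eqs. (9), (12) and (13), the residual of $U$ satisfies
$$r=(H-j^2+1)U=\tfrac14U''''-\tfrac12(wU'')',\qquad \int n\sigma|r|\lesssim j^5/b^2. \tag{22}$$
For fixed $k$, the Ritz method with the first $k$ polynomials therefore gives $\limsup\omega_k\le k$. Thus $\omega_k\to k$ as $R\to\infty$.

As $R$ decreases, the continuous function $\omega_k$ cannot cross the gaps between the windows $j+O(\lambda^2)$. The $k$th mode therefore has $j=k$ whenever $k\le\epsilon N^{1/3}$.

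**The frequency shift.** Self-adjointness gives $(\omega_k^2-k^2)\langle\xi,U\rangle=\langle\xi,r\rangle$. By Eqs. (21) and (22),
$$(\omega_k^2-k^2)\,N\,[1+O(\lambda^2)]=\langle U,r\rangle+O(k^8/b^4). \tag{23}$$
At $x=R$ we have $UU''=G/R^2$, where $G=k^2(k^2-1)(k^2-4)/15$. Integrating by parts and using $\int nw^2=8E$,
$$\langle U,r\rangle=-\frac{4EG}{R^2}+\frac14\int nUU''''+\frac12\int n\left[wU'U''-w^2\left(UU''-\frac G{R^2}\right)\right].$$

In the two integrals we replace $n$ and $w$ by $n_0$ and $x/d$ on $|x|<R$. Inside the cloud $|UU''-G/R^2|\lesssim k^8d/R^4$. By Eqs. (12)-(14), the errors in the three terms are $O(k^{10}/R^4)$, $O(k^8\sqrt b/R^3)$ and $O(k^8\sqrt b/R^3)$. Each is $O(k^8/b^4)$.

The first integral then vanishes by orthogonality. For the second, put $z=x/R$ and use $(1-z^2)U_z-zU=-kT_k(z)$. That integral becomes
$$\frac1{\pi R^2}\int_{-1}^1\frac{z^2G-k\,T_k\,zU_{zz}}{(1-z^2)^{3/2}}\,dz .$$
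We have $zU_{zz}=(G/k)z^l+(1-z^2)\times(\text{polynomial of degree}<k)$, where $l\in\{0,1\}$ has the parity of $k$. The polynomial term is orthogonal to $T_k$. For even $m\ge0$, $\int_0^\pi(1-\cos m\vartheta)\sin^{-2}\vartheta\,d\vartheta=\pi m$. The integral is therefore
$$\frac G{\pi R^2}\int_0^\pi\frac{\cos^2\vartheta-\cos^l\vartheta\cos k\vartheta}{\sin^2\vartheta}\,d\vartheta=\frac{(k-1)G}{R^2}.$$
Thus $\langle U,r\rangle=-G(8E+1-k)/(2R^2)+O(k^8/b^4)$. Inserting this in Eq. (23), with $R^2=2N+O(1)$, gives Eq. (3). This proves (ii).

## IV. Collective modes beyond the Thomas-Fermi range

**Reflection from the edge.** Let $R\to\infty$ along a sequence of modes with $\omega/b\to\lambda>0$ and $M=1$. By Eq. (16) and the differential equation, a subsequence converges locally in $s$, with its derivatives, to a solution of
$$3PX'-\tfrac14(nX'')'=\Pi=\lambda^2\int_s^\infty nX. \tag{24}$$
In formulas for $X$ all quantities denote their rescaled limits. Thus $c=\pi n=\psi^2$, and the trap force $x$ is replaced by $1/2$.

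By Eq. (19), $(\alpha,\beta)$ converges as $s\to-\infty$, at the rate $|s|^{-1/2}$. We call its limit the amplitude of $X$. It equals the limit of $(\alpha,\beta)$ at $x=0$. Equations (16) and (17) give, as $s\to-\infty$,
$$X'=O(|s|^{-1}),\qquad X'-\Pi/3P=O(s^{-2}),\qquad X''=O(|s|^{-3/2}).$$
As $s\to+\infty$, $X$ and its derivatives grow at most exponentially, while $n$ decays faster. We establish three facts.

*(a) The limit $X$ is not zero.* Suppose that it is. Then Eqs. (18) and (19) bound the contribution of $y\le-A$ to $M$ by $o(1)+O(A^{-1/2})$. The region $|y|\le A$ contributes $o(1)$. For $y\ge A$ we have $\mathcal N\sigma\gtrsim A\tau\sigma$, so the maximum principle gives $|\eta|\le[o(1)+O(1/A)]q\sigma$. The same relative bound follows for $\xi$ and $h$. For large $A$ this contradicts $M=1$.

*(b) A linear combination of such limits with zero amplitude vanishes.* Consider the Sonin-type function
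$$\mathcal E=\lambda^2PX^2+\Pi\left(2\tau X'-\tfrac12X\right)-3P\tau X'^2+\tfrac14\left[PX''^2+n\left(2\tau'-\tfrac12\right)X'X''-n\tau''X'^2\right].$$
Differentiation, using Eq. (24) and $P'=-n/2$, gives
$$\mathcal E'=n\tau'X''^2+\tfrac14n(\mathcal N\tau')X'^2=n\tau'X''^2-\tfrac13nc^2X'^2\le0 .$$
Zero amplitude implies $X=O(|s|^{-1})$, $\Pi=O(1)$ and $X'=O(|s|^{-3/2})$ as $s\to-\infty$. Hence $\mathcal E$ vanishes at both ends. Then $X'=0$, and Eq. (24) gives $X=0$.

*(c) Two limits with the same $\lambda$ are proportional.* The expression $X\tilde\Pi-\tilde X\Pi+\frac14n(X'\tilde X''-\tilde X'X'')$ is constant, and it vanishes at $+\infty$. At $-\infty$ it is a non-zero multiple of $\alpha\tilde\beta-\tilde\alpha\beta$. The amplitudes are thus parallel, and (b) applies.

It follows that modes normalized by $\alpha^2+\beta^2=1$ at $x=0$ have $M\lesssim1$. Up to a sign they converge to a unique solution $X_\lambda$, with amplitude $(\cos\delta(\lambda),\sin\delta(\lambda))$. Every $\lambda>0$ occurs, by continuity of $\omega_k$ in $R$. Since the convergence holds along every sequence, $\delta(\lambda)$ is continuous modulo $\pi$. By Section III we can choose its continuous branch with $\delta(\lambda)=O(\lambda^2)$.

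Equation (20) now places $\omega_k+2\delta(\omega_k/b)/\pi$ within $o(1)$ of an integer, uniformly for $\omega_k\le Kb$. This expression is continuous in $R$ and tends to $k$ as $R\to\infty$, so the integer is $k$. Hence
$$k-\omega_k\to F(\kappa)=\frac2\pi\,\delta(\kappa/2). \tag{25}$$

**Monotonicity of $F$.** We use a double commutator, as in the theory of sum rules:
$$T=[H,[H,x]]-2(Hx+xH)-3x .$$
This operator is real and symmetric. Its sixth-order term vanishes, so its order is at most four. Also $T1=0$. Therefore
$$\langle\tilde\xi,T\xi\rangle=\int\left(t_2\,\xi''\tilde\xi''+t_1\,\xi'\tilde\xi'\right)$$
for some odd functions $t_1$ and $t_2$.

We have $[H,x]=\partial_x^3-\frac32w\partial_x^2-(2d+w')\partial_x+3x$. The coefficient of $\partial_x^4$ in $T$ is then $t_2/n=(3ww'-w'')/4-3x$. Next, $Tx=H(H-8)x^2=-Hw'$, which gives $t_1=-\frac14n\,\mathcal Nw''$. By Eqs. (7), (8) and (10),
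$$t_2=n\left(2\tau'-\tfrac53c^2w\right),\qquad t_1=nc^2w\,(4w^2-6w'). \tag{26}$$

For the consecutive modes $\xi=\xi_k$ and $\tilde\xi=\xi_{k+1}$, with spacing $\Delta=\omega_{k+1}-\omega_k$, the definition of $T$ gives exactly
$$(\Delta^2-1)\left[(\omega_k+\omega_{k+1})^2-1\right]\langle\tilde\xi,x\xi\rangle=\langle\tilde\xi,T\xi\rangle. \tag{27}$$
Let $k/b\to\lambda>0$. The two modes have opposite parity, and $\Delta\to1$ by Eq. (25). We choose their signs so that both tend to $X_\lambda$. Equations (18) and (19) then give
$$\langle\tilde\xi,x\xi\rangle\sim\frac{2R^3}{\pi\omega_k^2}\int_0^{\pi/2}\cos\vartheta\,\sin(\omega_k\vartheta+\delta)\sin(\omega_{k+1}\vartheta+\delta)\,d\vartheta\sim\frac{R^3}{4\omega_k^2}.$$

On the right of Eq. (27) we use dominated convergence. Equations (16) and (17) supply the bounds for $y\le-1$. For $y\ge-1$, integrating $(n\eta')'=4(3P\eta-\Pi)$ from infinity gives $|\eta'|\lesssim\sqrt b\,q\sigma$. The right side is thus asymptotic to $-2b^{7/2}Q(\lambda)$, and
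$$b(1-\Delta)\to8Q(\lambda),\qquad Q(\lambda)=-\int\left(t_2X_\lambda''^2+t_1X_\lambda'^2\right)ds. \tag{28}$$

Equation (11) gives $-t_2\ge\frac95nc^2w$. We complete the square and integrate by parts, using $(nc^2)'=-3wnc^2$:
$$Q\ge\int nc^2\left[\tfrac95w\left(X_\lambda''-\tfrac32wX_\lambda'\right)^2+\left(\tfrac35ww'+\tfrac1{20}w^3\right)X_\lambda'^2\right]ds>0 .$$
The convergence in Eq. (28) holds along every sequence, so it is locally uniform and $Q$ is continuous. Summing over $k$ gives $F'(\kappa)=4Q(\kappa/2)>0$. This proves (iii).

**High-lying modes.** Results (ii) and (iii) imply Eq. (5) for $3\le k\le Kb$, with any fixed $K$. For larger $k$ we count eigenvalues.

The number $\nu(\omega)$ of frequencies below $\omega$, including $\omega_0$, is the negative index of the form
$$\mathcal B=\int\left(uL_+u+vL_-v-2\omega uv\right).$$
Indeed, minimizing over $u$ leaves the form of $L_--\omega^2L_+^{-1}$.

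We use the following consequence of the Liouville transformation and Sturm's oscillation theorem. On an interval with fixed or free ends, the form $\int a[f'^2-(p^2+V)f^2]$ has negative index
$$\frac1\pi\int p\,dx+O\left(1+\int\frac{|V|+|V_1|}p\,dx\right),\qquad V_1=\frac{(ag')'}{ag},\quad g=(ap)^{-1/2}. \tag{29}$$

Let $\omega\ge b$, and restrict $\mathcal B$ to functions that vanish at $\pm R$. Inside the cloud take $u=\gamma v$, with $\gamma=(\sqrt{d^2+\omega^2}-d)/\omega$. Then $2\mathcal B$ has the above form, with
$$a=1+\gamma^2,\qquad p^2=2\omega\gamma\asymp\frac{\omega^2}{d+\omega},\qquad V,\,V_1=O(R^2/D^2).$$
The error integral in Eq. (29) is $O(R/(b\sqrt\omega)+R/(\omega\sqrt b))=O(1)$.

Outside the cloud take $u=v$. Then $a=1$, $V=-3c^2$ and $p^2=x_\omega^2-x^2$, where $x_\omega^2=R^2+2\omega$. We end the interval where $p^2=x_\omega^{2/3}$, which loses $O(1)$ of phase. Since $V_1=O(x_\omega^2/p^4)$, the error integral is again $O(1)$. Therefore
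$$\nu(\omega)\ge W(\omega)-C,\qquad W(\omega)=\frac2\pi\int_0^{x_\omega}p\,dx .$$

We have $W(0)=0$ and $W'=(2/\pi)\int_0^{x_\omega}dx/v_g$, where $v_g=(\partial p/\partial\omega)^{-1}$. Outside the cloud $v_g^2=x_\omega^2-x^2$. Inside,
$$v_g^2=x_\omega^2-x^2-2\omega\left(1-\tfrac34\gamma-\tfrac14\gamma^3\right),\qquad 1-\gamma\ge\frac d{d+\omega}.$$
Hence $W'-1\gtrsim\int_0^R\omega d\,(d+\omega)^{-5/2}dx$. This is positive, and it is $\gtrsim\sqrt\omega/R$ for $\omega\le R^2$. Thus
$$W(\omega)-\omega\gtrsim\min(\omega^{3/2}/R,\,R^2).$$
Choose $\omega=k-\epsilon'\min(k^{3/2}/R,R^2)$ with $\epsilon'$ small. For $k\ge Kb$ and $K$ large we obtain $\nu(\omega)\ge k+1$, so that $\omega_k<\omega$. This is the lower bound in Eq. (5).

For the upper bound, let $Lb\le\omega\le R^2/2$ and cut the line at $d=\omega$, with free ends. In the central part we drop the term $u'^2$ and minimize over $u$. Equation (29), with $p=\omega/\sqrt d$ and $V,V_1=O(R^2/d^2)$, bounds the index there by $\omega+C$.

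In the outer parts we use $2uv\le u^2+v^2$. This leaves potential wells of depth $O(\omega)$ and width $O(\omega/R)$, whose index is $O(\omega^{3/2}/R)$. Thus $\nu(\omega)\le\omega+C\omega^{3/2}/R$. For $Kb\le k\le R^2/2$ and $K$ large, this implies $\omega_k\ge Lb$ and then $k-\omega_k\lesssim k^{3/2}/R$.

Finally, $L_+\ge L_-\ge\frac12(-\partial_x^2-d)$ and $L_-\ge0$. Therefore $\omega_k\ge k+\frac12-\frac12R^2$, which covers $k\ge R^2/2$. This completes the proof of (iv).

## V. Summary and conclusions

We have shown that the local-density equation (1) does not have the exact spectrum of the hard-core Bose gas at any finite $N$. The integer frequencies of Ref. [3] are its large-$N$ limit for $k=o(N^{1/3})$, and for no higher modes. For fixed $k$ the leading correction is
$$\omega_k=k-\frac{2J}{15\pi}\,k(k^2-1)(k^2-4)\,N^{-5/3}+o(N^{-5/3}).$$
It originates at the edge of the cloud and is larger than the bulk gradient correction, of order $N^{-2}$. Since the exact many-body frequencies are integers, this shift is an error of the local-density theory.

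At $k\sim N^{1/3}$ the error is of the order of the level spacing. It is given there by a reflection phase that increases strictly with frequency, unlike the vanishing phase reported for the cubic equation [12].

We have not evaluated $J$, $F$ or $N_0$ numerically. Whether $\omega_k<k$ also holds for all $k\ge4$ when $N<N_0$ remains open.
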